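\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\weak}{\rightharpoonup}

\title{Distribution and capacity of typical convex surfaces in sieve-like domains, with homogenization up to the exponent $p=d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypersurface $\Ga\subset\R^d$ is cut by an $\e$-periodic array of holes of critical size, and an obstacle for the $p$-Laplacian is placed on the intersection. Homogenization was known for strictly convex surfaces when $p<1+\frac d4$, and for almost every hyperplane when $p<1+\frac d2$. We determine the behaviour as $\e\to0$ for almost every surface, convex or not, in the whole range $1<p\le d$. The problem homogenizes with exactly one exception, the Laplacian in the plane. In that case the solutions diverge, and their limit points are described exactly by an entropy inequality.
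\end{abstract}

\section{Introduction}
This paper concerns the set in which a hypersurface $\Ga$ meets the sieve
$T_\e=\bigcup_{k\in\Z^d}(\e k+a_\e T)$, and the thin obstacle problem for the $p$-Laplacian posed on that set. Karakhanyan and Str\"omqvist \cite{KS2} homogenized this problem for strictly convex $C^2$ surfaces when $p<1+\frac d4$, which for the Laplacian means $d\ge5$. The holes have a critical size for every $1<p\le d$, and one would like to know what happens in the rest of this range.

We answer this question for almost every surface. Unless $p=d=2$, the solutions converge as $\e\to0$, with no passage to a subsequence, and the limit problem contains a mean capacity term (Theorem \ref{main}). If $p=d=2$ there is no single limit problem. Infinitely many effective equations occur along subsequences, and we identify all of them (Theorem \ref{plane}).

\subsection{Statement of the Problem}
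Write $n=d-1$ and $\La=\log(1/\e)$, and let
\[
\Ga=\{(y,g(y)):y\in\R^n\},\qquad g\in C^1(\R^n),\qquad \Ga_\e=\Ga\cap T_\e .
\]
Closed surfaces are included in Theorem \ref{main}. Put $I(v)=\int_\Om(|\nabla v|^p+hv)\,dx$, and let $u_\e$ be the solution of
\begin{equation}\label{pe}
\min\{I(v): v\in W^{1,p}_0(\Om),\ v\ge\phi\text{ quasi everywhere (q.e.) on }\Ga_\e\cap\Om\}.
\end{equation}
If $\mu$ is finite on $\Om$ and absolutely continuous with respect to surface measure on $\Ga$, let $u_\mu$ be the solution of
\begin{equation}\label{pmu}
\min\Big\{I_\mu(v)=I(v)+\int_{\Ga\cap\Om}(\phi-v)_+^p\,d\mu: v\in W^{1,p}_0(\Om)\Big\}.
\end{equation}
Our assumptions are as follows.
\begin{itemize}
\item[$(A_1)$] $\Om$ is bounded and open, $h\in L^{p/(p-1)}(\Om)$ and $\phi\in W_0^{1,p}(\Om)$.
\item[$(A_2)$] $T$ is compact and nonempty, and $\lambda T$ contains $T$ in its interior for every $\lambda>1$. Any convex body with $0$ in its interior will do.
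\item[$(A_3)$] The holes have the critical size
\[
a=a_\e=\e^{d/(d-p+1)}\quad(p<d),\qquad a=a_\e=\e^d\La^{d-1}\quad(p=d).
\]
\item[$(A_4)$] $d\ge2$ and $1<p\le d$.
\end{itemize}

We say that a statement holds for \emph{almost every} $g$ in the following situation.
\begin{itemize}
\item If $p<d$: there is $D=D(d,p)$ such that, for every $g_0\in C^1(\R^n)$, it holds for $g=g_0+P$ for Lebesgue almost every polynomial $P$ of degree at most $D$.
\item If $p=d$: for every $g_0\in C^1(\R^n)$ it holds almost surely for $g=g_0+\omega$, where $\omega$ is the random $C^\infty$ function \eqref{omega}. This function does not depend on $g_0$ and can be taken arbitrarily small in $C^\infty$.
\end{itemize}
Both are forms of prevalence \cite{HSY}. Convexity is not needed, but small perturbations of a uniformly convex $g_0$ are convex on any given bounded set. The first form also applies within the analytic class.

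Some surfaces must be excluded. Let $g=|y|^2+c$ with $c$ irrational, and let $R=1/\e$ be an integer. Then $Rg(k/R)\in R^{-1}(\Z+R^2c)$, and for infinitely many $R$ this set has distance at least $1/(4R)$ from $\Z$. If $p>1+\frac d2$, then $a/\e=o(1/R)$, so $\Ga_\e\cap\Om$ is empty for all large such $R$.

\subsection{Main results}
For $k\in\Z^n$ put $y_k=\e k$. Let $x_k$ be the point of $\e\Z^d$ above $y_k$ that is nearest to $(y_k,g(y_k))$, and set
\[
s_k=\frac{g(y_k)-x_{k,d}}a,\qquad \Ga^k_\e=\Ga\cap(x_k+aT),\qquad N=a\e^{-d}.
\]
A \emph{window} is a set $W=Q'\times[-L,L]$, where $L\in\mathbb N$ and $Q'\subset\R^n$ is a half-open cube with dyadic rational vertices. Let $K_\e=\{k:(y_k,s_k)\in W\}$. For a large window these indices account for all of $\Ga_\e\cap\Om$. Their expected number is $N|W|$.

Sets $E_\e\subset\R^n$ are called \emph{negligible} if $E_\e$ is a finite union of cubes with sides $\rho_i\in[\e,\frac12]$, and as $\e\to0$
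\begin{equation}\label{negl}
\sum_i\rho_i^{d-p}\to0\quad(p<d),\qquad\sum_i|\log\rho_i|^{1-d}\to0\quad(p=d).
\end{equation}
Finally, let $H(t)=t\log t-t+1$.

\begin{theorem}\label{dist}
For almost every $g$ and every window $W$ there are negligible sets $E_\e$ with the following properties. Put $K'_\e=\{k\in K_\e:y_k\notin E_\e\}$, and let $\sigma_\e$ be the measure with mass $1/N$ at each $(y_k,s_k)$, $k\in K'_\e$. Then $\#K'_\e=O(N)$, and:
\begin{itemize}
\item[$\bf1^\circ$] Unless $p=d=2$, the measures $\sigma_\e$ converge weakly to Lebesgue measure on $W$.
\item[$\bf2^\circ$] If $p=d=2$, their weak limit points are exactly the measures $f\,dy\,ds$ with $f\ge0$ and $\int_WH(f)\le2$.
\item[$\bf3^\circ$] There is $\gamma=\gamma(d,p)\in(d-p,d)$ such that for each $\theta>0$ there is $M$ with the following property. For small $\e$ one can delete at most $\theta N$ indices from $K_\e'$ so that every remaining $k$ satisfies
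\begin{equation}\label{frost}
\#\{\text{remaining }l\ne k:\ |y_l-y_k|\le t\}\le MNt^\gamma\qquad\text{for all }t>0.
\end{equation}
\end{itemize}
\end{theorem}

The next result computes the capacity of one intersection. Fix $\gamma_0\in(d-p,\gamma)$, and put
\[
r=N^{-1/\gamma_0},\qquad B_k=B_r(x_k),\qquad c_k=\cp_p(\Ga^k_\e,B_k).
\]
Let $\Pi_{y,s}=\{\xi\in\R^d:\xi_d=s+\nabla g(y)\cdot\xi'\}$. If $p<d$, let $\kappa(y,s)=\cp_p(T\cap\Pi_{y,s})$, the capacity being taken in $\R^d$. If $p=d$, let $\kappa(y,s)$ equal $|S^{d-1}|d^{1-d}$ when $\Pi_{y,s}$ meets $T$, and $0$ otherwise.

\begin{theorem}\label{capthm}
Let $g\in C^1$. Then $Nc_k\le C$ for $k\in K_\e$, and:
\begin{itemize}
\item[$\bf1^\circ$] For almost every $(y,s)\in W$, we have $Nc_k\to\kappa(y,s)$ whenever $\e\to0$ and $(y_k,s_k)\to(y,s)$.
\item[$\bf2^\circ$] Uniformly for $k\in K_\e$ and for $z\in W^{1,p}(B_k)$ with $z\le0$ q.e.\ on $\Ga_\e^k$,
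\begin{equation}\label{loc}
c_k\Big(\fint_{B_k}z\Big)_+^p\le(1+o(1))\int_{B_k}|\nabla z|^p .
\end{equation}
\end{itemize}
\end{theorem}

Let $b_\nu(T)$ be the width of $T$ in the direction $\nu$. Define the mean capacity by
\[
\cp_{p,\nu}(T)=\int_\R\cp_p(T\cap\{\xi\cdot\nu=t\})\,dt\quad(p<d),\qquad
\cp_{d,\nu}(T)=|S^{d-1}|\,d^{1-d}\,b_\nu(T),
\]
and let $\nu(x)$ be the unit normal of $\Ga$. Theorems \ref{dist} and \ref{capthm} lead to our main results.

\begin{theorem}\label{main}
Let $1<p\le d$ and $(p,d)\ne(2,2)$. For almost every $g$, and for all $\Om,T,h,\phi$,
\[
u_\e\weak u_\mu\ \text{ in }W_0^{1,p}(\Om)\ \text{ as }\e\to0,\qquad d\mu=\cp_{p,\nu(x)}(T)\,d\Ha^{d-1}\ \text{ on }\Ga .
\]
If $p<d$, the same holds for $\Ga=\{F+P=0\}$, for every $F\in C^\infty(\R^d)$ and almost every polynomial $P$ on $\R^d$ of degree at most $D$.
\end{theorem}

\begin{theorem}\label{plane}
Let $p=d=2$. For almost every $g$, and for all $\Om,T,h,\phi$, the weak limit points of $u_\e$ as $\e\to0$ are exactly the functions $u_\mu$ with
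\begin{equation}\label{ball}
d\mu=\pi f\,b_{\nu(x)}(T)\,d\Ha^1,\qquad f\ge0,\qquad\int_{\Ga\cap\Om}H(f)\,b_{\nu(x)}(T)\,d\Ha^1\le2 .
\end{equation}
In particular, $u_\e$ diverges unless the unconstrained minimizer of $I$ lies above $\phi$ almost everywhere on $\Ga\cap\Om$.
\end{theorem}

The expected effective equation corresponds to $f=1$. If $\int_{\Ga\cap\Om} b_\nu(T)\,d\Ha^1\le2$, then $f=0$ is also allowed, and along a subsequence the obstacle has no effect at all.

The problem was introduced by Lee, Str\"omqvist and Yoo \cite{LSY} for the Laplacian and almost every hyperplane. It was extended to $p<1+\frac d2$ in \cite{KS1}, and to convex surfaces in \cite{KS2}. We know of no earlier result for $p\ge1+\frac d2$. For periodic and stationary ergodic perforations see \cite{CM} and \cite{CaM}. For holes centred on a sphere see \cite{GNP}, and \cite{GP} for $p=d$. The proofs in \cite{LSY,KS1,KS2} require the discrepancy of $\{\e^{-1}g(\e k)\}$ to be $o(a/\e)$. Better lattice point estimates, such as \cite{Guo}, improve the discrepancy. But for $p$ near $d$ the ratio $a/\e$ is close to $\e^{n}$, so even square root cancellation would not suffice. Our method reaches these exponents at a price: it says nothing about a prescribed surface.

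Sinai \cite{Si} and Major \cite{Ma} used random curves to obtain Poisson laws for lattice points in a thin strip at a \emph{random} radius. Here \emph{every} small $\e$ must be controlled, and our proof rests on two observations. First, a random affine perturbation makes the intersections over one small cell almost pairwise independent, so one cell rarely misbehaves. Second, different cells can be perturbed independently, so for every $\e$ only a few cells misbehave. These cells may contain very many intersections, but their capacity is small.

Some of the tools are borrowed. Perturbation by interpolation polynomials is used in \cite{KH}, and clusters of small capacity are set aside in \cite{GHV}. The variational argument follows the general scheme of \cite{AB}. Part $\bf2^\circ$ of Theorem \ref{dist} is an analogue of the functional Erd\H os--R\'enyi laws for independent variables \cite{ER,De}.

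\section{Distribution of the intersections}
Put $R=1/\e$ and $\alpha=a/\e=N\e^n$, so that $\alpha\to0$. For a bounded interval $I$ and small $\e$,
\[
s_k\in I\iff Rg(y_k)\in\alpha I\pmod 1 .
\]
We call the pairs $(y_k,s_k)\in W$ \emph{points}, and use the maximum norm on $\R^n$. Constants may depend on the window.

Call $R$ \emph{admissible} if $R=R_0+iR_0^{-n}$, where $R_0$ is a power of two and $0\le i<R_0^d$ is an integer. It is enough to prove Theorem \ref{dist} for admissible $R$. Indeed, the $R$-derivative of $Rg(k/R)$ is bounded when $k/R$ is. Passing to the nearest admissible value therefore moves each relevant $s_k$ by $O(1/N)$, and multiplies all $y_k$ by one factor $1+O(\e^d)$. We apply the theorem at that value in a larger window and dilate the exceptional set accordingly. The limit measures are absolutely continuous, so they can be restricted to $W$.

An event depending on $R$ is \emph{rare} if its probability is $O(\e^{d+c})$ for some $c>0$. By the Borel--Cantelli lemma, almost surely it occurs for only finitely many admissible $R$.

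A \emph{random affine function} is $A(y)=\zeta_0+\zeta\cdot(y-y_*)$, where $\zeta_0,\dots,\zeta_n$ are independent and uniform on $[0,1]$.

\begin{lemma}\label{two}
Let $y,y',y_*$ lie in a fixed bounded set, and let $\frac12\le R'/R\le2$ and $\tau R\ge1$. For real $c,c'$ put $Z=c+\tau RA(y)$ and $Z'=c'+\tau R'A(y')$. Modulo $1$, the variable $Z$ has density $1+O(1/(\tau R))$. If $y\ne y'$, the pair $(Z,Z')$ has density at most
\[
1+\frac{C}{\tau R|y-y'|}.
\]
\end{lemma}
\begin{proof}
Given $\zeta$, the variable $Z$ is uniform on an interval of length $\tau R$. This proves the first claim. For the second, choose $i$ with $|y_i-y'_i|=|y-y'|$, and fix all coefficients but $\zeta_0$ and $\zeta_i$. Then $(Z,Z')$ is uniform on a parallelogram of area $S=\tau^2RR'|y-y'|$ and perimeter $O(\tau R)$. Such a parallelogram contains at most $S+C\tau R$ elements of any translate of $\Z^2$.
\end{proof}

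\subsection{Proof of Theorem \ref{dist} for $p<d$}
We prove a more flexible statement.

\begin{lemma}\label{jets}
Let $p<d$. There are integers $m,q$, depending only on $d$ and $p$, with the following property. Let $G(\xi,y)$ be smooth on $V\times U$, where $V$ is open in a Euclidean space and $U\subset\R^n$ is open. Suppose that, for any $m$ distinct points of $U$, the map taking $\xi$ to the Taylor polynomials of degree $q$ of $G(\xi,\cdot)$ at these points is a submersion. Then for every $g_0\in C^1(U)$ and almost every $\xi$, the conclusions of Theorem \ref{dist} hold for $g=g_0+G(\xi,\cdot)$ in all windows with $\overline{Q'}\subset U$.
\end{lemma}

By Hermite interpolation, the polynomials of degree at most $D=2m(q+1)$ form such a family. So the lemma implies the theorem for $p<d$.

\begin{proof}
Choose $0<\beta<\min(1,p-1)$ with $N\ge\e^{-\beta}$. Put $\gamma=n-\beta>d-p$ and $c=\beta^2/(5d)$. Take powers of two
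\[
\rho\asymp\e^{c/(2n)},\qquad\rho_1\asymp\e^{\beta/(4d)},
\]
so that $\rho_1=o(\rho)$. Choose $q$ with $\rho^{q+1}=O(\e^d)$ and $m$ with $cm/2>d$. A \emph{cell} is a dyadic cube $Q\subset Q'$ of side $\rho$.

\emph{Step 1: one cell.} Given a polynomial $J$ of degree at most $q$, form the points of the function $g_0+J$ in $3Q\times[-L-1,L+1]$. Call a point over $Q$ \emph{crowded} if, for some dyadic $t\le\rho_1$, more than $Nt^\gamma$ other points satisfy $|y_l-y_k|\le t$. Call $J$ \emph{bad for $Q$} if one of the following occurs.
\begin{itemize}
\item[(a)] For some dyadic cube $B\subset Q\times[-L-1,L+1]$ of side $\rho_1$, the number $X_B$ of points in $B$ satisfies $\big|X_B-N|B|\big|>N|B|/\La$.
\item[(b)] More than $N|Q|/\La$ points over $Q$ are crowded.
\end{itemize}
Add a random affine function to $J$ and apply Lemma \ref{two} with $\tau=1$. We get $\E X_B=N|B|(1+O(\e/\rho_1))$. The mean of $1/|k-l|$ over the pairs $k\ne l$ that lie over the base of $B$ is $O(\e\La/\rho_1)$. Hence
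\[
\E\big(X_B-N|B|\big)^2\le CN|B|+C(N|B|)^2\e\La/\rho_1 .
\]
By Chebyshev's inequality, (a) has probability at most
\[
C\rho_1^{-d}\La^2\big(N^{-1}\rho_1^{-d}+\e\La/\rho_1\big)\le C\La^3\e^{\beta/2}.
\]
Two given indices are both points with probability at most $C\alpha^2$. So the expected number of crowded points is at most
\[
C\sum_{t\le\rho_1\text{ dyadic}}\frac{\alpha^2(\rho/\e)^n(t/\e)^n}{Nt^\gamma}\le CN|Q|\rho_1^\beta ,
\]
and (b) has probability at most $C\La\e^{\beta^2/(4d)}$. By Fubini's theorem, the bad polynomials in a fixed bounded set have Lebesgue measure at most $C\e^c$.

\emph{Step 2: several cells.} Restrict $\xi$ to a closed ball in $V$. Call $Q$ bad if the Taylor polynomial $J_Q$ of $G(\xi,\cdot)$ at its centre is bad for $Q$. Fix $\delta>0$, and consider $m$ cells whose centres are at mutual distance at least $\delta$. By the submersion hypothesis and compactness, their $m$ Taylor polynomials lie in a fixed bounded set and have joint density at most $C_\delta$. Thus the set of $\xi$ for which some $m$ such cells are all bad has measure at most
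\[
C_\delta\,\rho^{-nm}\e^{cm}\le C_\delta\,\e^{cm/2}.
\]
This event is rare. So for almost every $\xi$, every $\delta=1/i$ and all large admissible $R$, the bad cells are covered by fewer than $m$ cubes of side $4\delta$. Let $\delta=\delta(\e)\to0$ slowly, and let $E_\e$ be the union of these cubes. The sets $E_\e$ are negligible.

\emph{Step 3: conclusion.} On $3Q$ we have $|G-J_Q|\le C\e^d$. So replacing $g_0+J_Q$ by $g$ moves each $s_k$ by $O(1/N)$. Since (a) fails in the good cells and $|E_\e|\to0$, we obtain $\#K_\e'=O(N)$ and $\bf1^\circ$. For $\bf3^\circ$, delete the $O(N/\La)$ indices that are crowded in good cells. Then \eqref{frost} holds for $t\le\rho_1$ by the definition of crowding. For $t\ge\rho_1$ it holds because each cube of side $\rho_1$ in a good cell carries at most $CN\rho_1^n$ points.
\end{proof}

\subsection{Proof of Theorem \ref{dist} for $p=d$}
For $j\ge2$ consider the $2^n$ tilings of $\R^n$ by the cubes $2^{-j}(e+k+[0,1]^n)$, $k\in\Z^n$, one for each $e\in\{0,\frac12\}^n$. We call these cubes \emph{cells of level $j$}, and the tiling with $e=0$ the \emph{main} one. The \emph{core} $Q^*$ of a cell $Q$ is the concentric closed cube of side $(1-1/j)2^{-j}$. The cores of level $j$ cover $\R^n$.

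Choose smooth $\chi_Q$, supported in the interior of $Q$ and equal to $1$ on $Q^*$, with $|\nabla^i\chi_Q|\le C_i(j2^j)^i$. Let $A_Q$ be independent random affine functions, with $y_*$ the centre of $Q$. For any fixed $j_0\ge2$ put
\begin{equation}\label{omega}
\omega=\sum_{j\ge j_0}\tau_j\sum_{Q\text{ of level }j}\chi_QA_Q,\qquad\tau_j=\exp(-j^{4/3}).
\end{equation}
The series converges uniformly together with all its derivatives.

Now $N=\La^{d-1}\ge\La$. For $R_0\le R<2R_0$ we use only the level $j=\lceil(\log R_0)^{2/3}\rceil$, and write $\rho=2^{-j}$ and $\tau=\tau_j$. Both $\rho$ and $\tau$ are $\e^{o(1)}$, while $\rho$ is smaller than every negative power of $\La$.

When we work with one tiling, we condition on all coefficients that do not belong to it. Our estimates are uniform in those coefficients. The configurations of points over the different cores are then independent, and Lemma \ref{two} applies to each. In particular, the number $X_Q$ of points over $Q^*$ satisfies
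\begin{equation}\label{second}
\E X_Q(X_Q-1)\le C\alpha^2(\rho R)^{2n}\Big(1+\frac{\La}{\tau\rho R}\Big)\le CN^2\rho^{2n}.
\end{equation}

\emph{Step 1: the exceptional set.} Call $Q$ bad if $X_Q\ge2$. In one tiling the probabilities of being bad add up to at most $CN^2\rho^n\le\rho^{1/2}$. By independence, there are more than $\La^{1/2}$ bad cells with probability at most $\exp(-c\La^{7/6})$, so this event is rare. Let $E_\e$ be the union of the bad cells of all tilings. The sum in \eqref{negl} is $O(\La^{1/2}j^{1-d})=O(\La^{-1/6})$, so these sets are negligible.

The \emph{margin} is the part of $Q'$ outside the main cores. It contains $O(R^n/j)$ of the $y_k$. In any one tiling, the number of cores that contain a point over the margin is a sum of independent indicators with total mean $O(N/j)$. It exceeds $t=N/\sqrt{\log j}$ with probability at most
\[
(CN/(jt))^t\le\exp\big(-\tfrac12N\sqrt{\log j}\big),
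\]
so this event is rare too. A point outside $E_\e$ is alone in every core that contains it. Hence only $o(N)$ points of $K_\e'$ lie over the margin.

Call a point \emph{single} if it lies over a main core and is the only point there. Only $O(\La^{1/2})$ single points lie over $E_\e$. So $K'_\e$ differs from the set of single points by $o(N)$ indices, and it suffices to study the latter. Let $\sigma^*_\e$ be the corresponding measure. From now on only the main tiling is used.

\emph{Step 2: the entropy bound.} Let $\psi$ be continuous on $\overline W$. Independence, Lemma \ref{two} and \eqref{second} give
\begin{align*}
\log\E\exp\Big(N\int\psi\,d\sigma_\e^*\Big)
&\le\sum_Q\Big(\E\sum_{\text{points over }Q^*}(e^{\psi(y_k,s_k)}-1)+CN^2\rho^{2n}\Big)\\
&=N\int_W(e^\psi-1)+o(N).
\end{align*}
So the event $\int\psi\,d\sigma^*_\e>\int_W(e^\psi-1)+b$ has probability at most $e^{-(b-o(1))N}$. It is rare for every $b>2$ if $d=2$, and for every $b>0$ if $d\ge3$.

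Taking $\psi=1$ gives $\#K_\e'=O(N)$. Next we let $\psi$ run through a countable dense set, and use the Legendre duality
\[
\sup_\psi\Big(\int\psi\,d\sigma-\int_W(e^\psi-1)\Big)=
\begin{cases}\int_WH(f)&\text{if }\sigma=f\,dy\,ds,\\ \infty&\text{otherwise.}\end{cases}
\]
Almost surely every limit point has a density $f$, with $\int H(f)\le2$ if $d=2$ and $\int H(f)=0$ if $d\ge3$. This proves $\bf1^\circ$ and one inclusion in $\bf2^\circ$.

\emph{Step 3: proof of $\bf3^\circ$, with $\gamma=\frac14$.} Let $t_i=2^{-2^i}$ for $i_0\le i\le i_1$. Here $i_0$ is a large constant, and $i_1$ is the first index with $Nt_{i_1}^{1/2}<1$. Then $t_{i_1}\ge N^{-4}>\rho$.

Fix $t=t_i$. Every ball of radius $t$ lies in a cube $S$ of side $4t$ with vertices in $2t\Z^n$. These cubes are unions of main cells, and they form $2^n$ tilings. Let $Y_S$ be the number of single points over $S$. Call $S$ crowded if $Y_S\ge2$ and $Y_S>Nt^{1/2}$. Since $Y_S$ is a sum of independent indicators, $\PP(Y_S=q)\le(CNt^n/q)^q$. Therefore
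\[
\sum_{q\ge2,\ q>Nt^{1/2}}t^{-q/4}\,\PP(Y_S=q)\le CNt^{n-1/4}\sum_{q\ge2}(Ct^{1/4})^{q-1}\le CNt^n .
\]
Let $Y$ be the number of single points in the crowded cubes of one of these tilings. By independence $\E\,t^{-Y/4}\le e^{CN}$. Since $N\ge\La$, it follows that outside a rare event $Y\le C'N2^{-i}$ for all $i$ and all tilings.

Given $\theta$, choose $i_*\ge i_0$ large, and delete the points in crowded cubes for all $i\ge i_*$. This removes at most $\theta N/2$ points. If $t_{i+1}<t\le t_i$ and $i_*\le i<i_1$, a remaining point has at most $Nt_i^{1/2}\le Nt^{1/4}$ remaining neighbours within distance $t$. If $t\le t_{i_1}$ it has none. For $t>t_{i_*}$ the bound $\#K'_\e=O(N)$ suffices. This proves \eqref{frost}.

\emph{Step 4: every admissible density occurs.} Let $d=2$. Partition $W$ into equal dyadic squares $B_i=J_i\times I_i$, $i\ge1$, and take rational numbers $f_i>0$ with $\sum|B_i|H(f_i)<2$. We shall show that almost surely $\sigma_\e^*(B_i)\to f_i|B_i|$ for all $i$ along some sequence.

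This is enough. There are countably many such choices, and the set of limit points is closed. Moreover, any $f$ with $\int H(f)\le2$ can be approximated in this way: average it over small squares, mix it slightly with the constant $1$, and use the convexity of $H$.

Say that a cell has \emph{type} $i$ if it carries a single point and this point lies in $B_i$. Otherwise it has type $0$. For $Q\subset J_i$, let $X_{Q,i}$ count the points in $Q^*\times I_i$. By Lemma \ref{two} and \eqref{second},
\begin{equation}\label{type}
\PP(Q\text{ has type }i)=(1+O(N\rho))\,\E X_{Q,i},\qquad\E X_{Q,i}=(1+o(1))N\rho|I_i| .
\end{equation}
Let $\mathcal A_R$ be the event that, for each $i\ge1$, exactly $n_i=\lfloor f_i|B_i|\log R_0\rfloor$ cells have type $i$. These cells can be chosen in at least $\prod_i(|J_i|/\rho-CN)^{n_i}/n_i!$ ways. By \eqref{type} and Stirling's formula,
\[
\PP(\mathcal A_R)\ge e^{-o(N)}\prod_i\frac{(N|B_i|)^{n_i}}{n_i!}e^{-N|B_i|}
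=\exp\Big(-N\sum_i|B_i|H(f_i)-o(N)\Big)\ge R_0^{-2+6\eta}
\]
for some small $\eta>0$ and all large $R_0$.

Now take two admissible values $R,R'\in[R_0,2R_0)$ and put $\lambda=R'/R$. Write $\|\cdot\|$ for the distance to $\Z$. Call the pair \emph{resonant} if at least $R^{1-\eta}$ integers $k\in RQ'$ satisfy $\|\lambda k\|\le R^{\eta-1}$.

We claim that each $R$ is resonant with at most $CR^{5\eta}$ values $R'$. In a resonant pair, two of these integers differ by some $1\le q\le CR^\eta$. Thus $\vartheta=\|\lambda q\|\le2R^{\eta-1}$. Suppose $\vartheta\ne0$. As $k$ runs through one residue class modulo $q$, the number $\lambda k$ moves round the circle in steps of length $\vartheta$. It makes at most $1+CR\vartheta/q$ turns, and in each turn at most $CR^{\eta-1}/\vartheta$ values lie within $R^{\eta-1}$ of $0$. Hence
\[
R^{1-\eta}\le C(q+R\vartheta)R^{\eta-1}/\vartheta\le CR^{2\eta-1}/\vartheta ,
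\]
and $\vartheta\le CR^{3\eta-2}$. So $\lambda$ lies in one of $CR^{2\eta}$ intervals of length $CR^{3\eta-2}$. The values of $\lambda$ have spacing $\asymp R^{-2}$, and the claim follows.

Let the pair be nonresonant, and use primes for quantities formed with $R'$. Fewer than $R^{1-\eta}$ pairs $(k,l)$ have $|\lambda k-l|\le R^{\eta-1}$, and each gives two points with probability at most $C\alpha$. For the other pairs, Lemma \ref{two} bounds the joint density by $1+C/(\tau|\lambda k-l|)$. For each $k$, the sum of $1/|\lambda k-l|$ over these $l$ is $O(R^{1-\eta})$. Therefore
\[
\E X_{Q,i}X'_{Q,i'}\le\Big(1+\frac C{\tau R}\Big)\E X_{Q,i}\,\E X'_{Q,i'}+\frac{CN^2}{\tau R^{\eta}} .
\]
The last term is $o(\rho^3)$. Together with \eqref{type}, this compares the joint law of the two types of $Q$ with the product of their laws. The ratio is at most $1+CN\rho$ at every pair of types other than $(0,0)$. At $(0,0)$ it is at most $1+CN^2\rho^2$, by inclusion and exclusion.

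On $\mathcal A_R\cap\mathcal A_{R'}$ only $O(N)$ of the $O(1/\rho)$ cells have types other than $(0,0)$. Multiplying over the cells, we get
\[
\PP(\mathcal A_R\cap\mathcal A_{R'})\le e^{CN^2\rho}\,\PP(\mathcal A_R)\PP(\mathcal A_{R'})=(1+o(1))\PP(\mathcal A_R)\PP(\mathcal A_{R'}).
\]
Let $X$ be the number of admissible $R\in[R_0,2R_0)$ for which $\mathcal A_R$ occurs. Then
\[
\E X\ge R_0^{6\eta},\qquad\E X^2\le(1+o(1))(\E X)^2+CR_0^{5\eta}\,\E X .
\]
Hence $\PP(X>0)\ge(\E X)^2/\E X^2\to1$. So almost surely $\mathcal A_R$ occurs for arbitrarily large $R$. This completes the proof of Theorem \ref{dist}. \qed

\section{Correctors}
In this section $\Ga$ is any $C^1$ hypersurface, and $\e\to0$ along a sequence. We are given $O(N)$ holes, indexed by $k\in K'_\e$, whose centres $x_k$ lie in a fixed bounded set. We define $B_k$ and $c_k$ as before, and assume the following.
\begin{itemize}
\item[$\bf H1$] The part of $\Ga_\e\cap\Om$ outside these holes is covered by balls whose radii $\rho_i$ satisfy \eqref{negl}.
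\item[$\bf H2$] $Nc_k\le C$, inequality \eqref{loc} holds, and $\sum_kc_k\psi(x_k)\to\int\psi\,d\mu$ for continuous $\psi$. Here $\mu$ is absolutely continuous with respect to surface measure on $\Ga$.
\item[$\bf H3$] Part $\bf3^\circ$ of Theorem \ref{dist} holds with $|x_l-x_k|$ in place of $|y_l-y_k|$.
\end{itemize}

\begin{lemma}\label{limit}
Under {\bf H1}--{\bf H3} we have $u_\e\weak u_\mu$ in $W^{1,p}_0(\Om)$.
\end{lemma}
\begin{proof}
\emph{Construction of the correctors.} Let $w^k_\e$ be the capacitary potential of $\Ga_\e^k$ in $B_k$. For each ball in {\bf H1} take a cutoff function equal to $1$ on it. If $p<d$ we support it in the ball of radius $2\rho_i$, with energy $C\rho_i^{d-p}$. If $p=d$ we support it in the ball of radius $\sqrt{\rho_i}$, with energy $C|\log\rho_i|^{1-d}$.

Let $w_\e$ be the maximum of all these functions. Then $0\le w_\e\le1$, and $w_\e=1$ q.e.\ on $\Ga_\e\cap\Om$. Since $|\nabla w_\e|^p$ is at most the sum of the individual energy densities,
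\begin{equation}\label{corr}
|\{w_\e>0\}|\le CNr^d+o(1)\to0,\qquad\limsup\int\psi|\nabla w_\e|^p\le\int\psi\,d\mu
\end{equation}
for continuous $\psi\ge0$.

\emph{Upper bound.} Let $v=\phi-z$ with $z\in C_c^\infty(\Om)$. The function $v+z_+w_\e$ is admissible in \eqref{pe}. It equals $v$ outside $\{w_\e>0\}$. On that set its gradient differs from $z_+\nabla w_\e$ by $o(1)$ in $L^p$. So \eqref{corr} gives
\begin{equation}\label{up}
\limsup I(u_\e)\le I_\mu(v).
\end{equation}
This extends to all $v\in W_0^{1,p}(\Om)$. To see it, first truncate $z$. Then approximate a bounded $z$ by uniformly bounded test functions, in $W^{1,p}$ and almost everywhere on $\Ga$.

\emph{Lower bound.} Since $\phi$ is admissible, $u_\e$ is bounded in $W^{1,p}_0(\Om)$. Let $u_\e\weak v$ along a subsequence on which $I(u_\e)$ converges. Put $z_\e=\phi-u_\e$ and $z=\phi-v$, extended by zero. Then $z_\e\le0$ q.e.\ on $\Ga_\e$.

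Fix $\theta>0$ and keep only the indices that remain in {\bf H3}. Since $\gamma_0<\gamma$, we have $MN(2r)^\gamma<1$ for small $\e$, so their balls $B_k$ are disjoint. Let $U_\e$ be the union of these balls, and let $\mu_\e$ have mass $c_k$ at each of their centres. Along a further subsequence $\mu_\e\weak\mu^\theta\le\mu$, and $\mu-\mu^\theta$ has mass at most $C\theta$. By {\bf H3} and the identity $1/N=r^{\gamma_0}$,
\[
\mu_\e(B_t(x))\le Ct^{\gamma_0}\qquad\text{for all }x\text{ and all }t\ge r.
\]
Write $z^t(x)$ for the mean of $z$ over $B_t(x)$. For $r\le t\le t'\le2t$, Poincar\'e's inequality and Fubini's theorem give
\[
\int|z_\e^t-z_\e^{t'}|^p\,d\mu_\e\le Ct^{p-d}\iint_{|x-x'|<2t}|\nabla z_\e(x')|^p\,dx'\,d\mu_\e(x)\le Ct^{p-d+\gamma_0}.
\]
The exponent is positive. Summing over dyadic scales, we get
\[
\|z_\e^r-z_\e^t\|_{L^p(\mu_\e)}\le Ct^{(p-d+\gamma_0)/p}\qquad(t\ge r).
\]
For fixed $t$, the functions $z_\e^t$ converge uniformly to $z^t$. So \eqref{loc} yields
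\[
\liminf\|\nabla z_\e\|_{L^p(U_\e)}\ge\|(z^t)_+\|_{L^p(\mu^\theta)}-Ct^{(p-d+\gamma_0)/p}.
\]
As $t\to0$, we have $z^t\to z$ q.e., and hence $\mu$-almost everywhere. By Fatou's lemma the left side is at least $\|z_+\|_{L^p(\mu^\theta)}$.

Since $|U_\e|\to0$, we may replace $\nabla z_\e$ by $\nabla u_\e$ in this bound. For the same reason, $\nabla u_\e$ restricted to $\Om\setminus U_\e$ still converges weakly to $\nabla v$. Therefore
\[
\lim I(u_\e)\ge I(v)+\int z_+^p\,d\mu^\theta .
\]
Letting $\theta\to0$ gives $\lim I(u_\e)\ge I_\mu(v)$. By \eqref{up}, $v$ minimizes the strictly convex functional $I_\mu$, so $v=u_\mu$.
\end{proof}

\section{Proof of Theorem \ref{capthm}}
Let $T\subset B_{L_0}(0)$, and move $x_k$ to the origin. Note that $r/a\to\infty$, and that $\log(r/a)\sim d\La$ if $p=d$.

$\bf2^\circ$ Put $V(t)=1/t$ if $p<d$, and $V(t)=1/(t\log(2r/t))$ if $p=d$. Every $f\in W^{1,p}(B_r)$ with mean zero extends to an element of $W_0^{1,p}(B_{2r})$ with comparable energy. Hardy's inequality, in its logarithmic form if $p=d$, then gives
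\[
\|V(|x|)f\|_{L^p(B_r)}\le C\|\nabla f\|_{L^p(B_r)} .
\]
Since $\int_{L_0a}^rV\to\infty$, the cutoff function
\[
\chi(x)=\min\Big(1,\ \int_{|x|}^rV\Big/\int_{L_0a}^rV\Big)
\]
satisfies $\|\nabla(\chi f)\|_{L^p(B_r)}\le(1+o(1))\|\nabla f\|_{L^p(B_r)}$. Let $\bar z>0$ be the mean of $z$, and take $f=1-z/\bar z$. Then $\chi f$ competes in the definition of $c_k$, and \eqref{loc} follows.

$\bf1^\circ$ Dilation by $1/a$ turns $\Ga^k_\e$ into
\[
S_k=T\cap\{\xi_d=s_k+a^{-1}(g(y_k+a\xi')-g(y_k))\}.
\]
If $(y_k,s_k)\to(y,s)$, the graph appearing here tends to $\Pi_{y,s}$ in $C^1$ on bounded sets.

First let $p<d$, so that $Na^{d-p}=1$. The same cutoff, with Hardy's inequality in $\R^d$, gives
\[
Nc_k=(1+o(1))\cp_p(S_k)\le C .
\]
On a large ball the graph is the image of $\Pi_{y,s}$ under a vertical shear $\Phi$ that tends to the identity in $C^1(\R^d)$. By $(A_2)$, for fixed $\lambda>1$ and small $\e$,
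\[
\Phi(\Pi_{y,s}\cap\lambda^{-1}T)\subset S_k\subset\Phi(\Pi_{y,s}\cap\lambda T).
\]
So all limit points of $Nc_k$ lie between the two numbers $\cp_p(\Pi_{y,s}\cap\lambda^{\pm1}T)$. These are monotone in $\lambda$, and by scaling their integrals in $s$ equal $\lambda^{\pm(d-p+1)}\int\kappa(y,s)\,ds$. Hence, for almost every $s$, both tend to $\kappa(y,s)$ as $\lambda\to1$.

Now let $p=d$. Comparison with a ball gives
\[
c_k\le|S^{d-1}|\big(\log(r/L_0a)\big)^{1-d},\qquad\text{so}\qquad Nc_k\le|S^{d-1}|d^{1-d}+o(1).
\]
By $(A_2)$, the set of $s$ for which $\Pi_{y,s}$ meets $T$ is a closed interval $I_y$. If $s\notin I_y$, then $S_k$ is eventually empty.

If $s$ is interior to $I_y$, the plane meets the interior of $T$. Then $S_k$ contains a uniformly Lipschitz graph over a ball of fixed radius. Let $w$ be the capacitary potential of $\Ga_\e^k$ in $B_r$. By the trace and Poincar\'e inequalities, which are scale invariant when $p=d$, the mean of $w$ over $\partial B_{L_0a}$ is at least $1-Cc_k^{1/d}$. By H\"older's inequality along rays, this mean is at most
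\[
|S^{d-1}|^{-1/d}\big(\log(r/L_0a)\big)^{1-1/d}c_k^{1/d}.
\]
Hence $Nc_k\ge|S^{d-1}|d^{1-d}-o(1)$. \qed

\section{Proof of Theorems \ref{main} and \ref{plane}}
There are countably many windows, so for almost every $g$ Theorem \ref{dist} holds in all of them. Given $\Om$ and $T$, choose $W$ so large that $Q'$ contains a neighbourhood of the projection of $\overline\Om$, and $\kappa(y,s)=0$ for $y\in Q'$ and $|s|\ge L-1$.

\begin{lemma}\label{verify}
If $\sigma_\e\weak f\,dy\,ds$ along a sequence, then {\bf H1}--{\bf H3} hold along it, with
\[
\int\psi\,d\mu=\int_W\psi(y,g(y))\,\kappa(y,s)f(y,s)\,dy\,ds .
\]
\end{lemma}
\begin{proof}
The holes with $k\in K_\e$ that lie over a cube of side $\rho_i\ge\e$ are contained in a ball of radius $C\rho_i$. This gives {\bf H1}. Hypothesis {\bf H3} follows from $|x_l-x_k|\ge|y_l-y_k|$. Finally, $\sum c_k\psi(x_k)$ is the integral of the bounded quantity $Nc_k\psi(x_k)$ against $\sigma_\e$. The limit measure does not charge the null set in Theorem \ref{capthm}\,$\bf1^\circ$. So {\bf H2} follows from Skorokhod's representation theorem and dominated convergence.
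\end{proof}

A vertical displacement $s$ of $\Pi_{y,0}$ is a normal displacement $s/\sqrt{1+|\nabla g|^2}$. Hence
\begin{equation}\label{mean}
\int\kappa(y,s)\,ds=\cp_{p,\nu}(T)\sqrt{1+|\nabla g(y)|^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For graphs, combine Theorem \ref{dist}\,$\bf1^\circ$, Lemmas \ref{limit} and \ref{verify}, and \eqref{mean}.

Now let $p<d$ and $\Ga=\{F+P=0\}$. By Sard's theorem, zero is a regular value of $F+P$ for almost every $P$. Fix such a $P_0$ and a large closed ball. The part of the surface in this ball is covered by finitely many boxes. In each box, after a permutation of coordinates, it is a smooth graph $x_d=G(P,y)$ for all $P$ near $P_0$.

The derivative of $G$ in the direction of a polynomial $P_1(y)$ is $-P_1/\partial_d(F+P)$, evaluated on the graph. By Hermite interpolation, $G$ therefore satisfies the hypothesis of Lemma \ref{jets}. Countably many such neighbourhoods and balls suffice. So for almost every $P$ the conclusions of Theorem \ref{dist} hold in each box.

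Cut a neighbourhood of $\Ga\cap\overline\Om$ into finitely many small cubes, each compactly contained in a box, whose faces meet $\Ga$ in sets of zero area. Treat the holes centred in each cube by means of its box. Hypotheses {\bf H1} and {\bf H2} then follow by adding over the cubes. For {\bf H3}, delete in addition the holes within a small fixed distance of the faces. By $\bf1^\circ$ they form an arbitrarily small proportion, and the remaining holes in different cubes are a fixed distance apart. Lemma \ref{limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Every sequence $\e\to0$ has a subsequence along which $\sigma_\e$ converges. By Theorem \ref{dist}\,$\bf2^\circ$ and Lemmas \ref{limit} and \ref{verify}, the limit points of $u_\e$ are therefore exactly the functions $u_\mu$ that arise from densities $f(y,s)$ with $\int_WH(f)\le2$.

Here $\kappa=\pi$ for $s\in I_y$ and $\kappa=0$ otherwise, and $|I_y|\,dy=b_\nu(T)\,d\Ha^1$. So $d\mu=\pi\bar f\,b_\nu(T)\,d\Ha^1$, where $\bar f$ is the mean of $f(y,\cdot)$ over $I_y$. By Jensen's inequality, $\bar f$ satisfies \eqref{ball}. Conversely, let $\bar f$ satisfy \eqref{ball}. It arises from the density that equals $\bar f$ when $(y,g(y))\in\Om$ and $s\in I_y$, and equals $1$ elsewhere.

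Finally, every constant $t$ near $1$ is an admissible density in \eqref{ball}. If $u_\e$ converges, its limit $u$ solves the Euler--Lagrange equations for both $f=1$ and $f=t\ne1$. Subtracting them gives $(\phi-u)_+=0$ almost everywhere on $\Ga\cap\Om$. Then $u$ is the unconstrained minimizer of $I$, and it lies above $\phi$ there.
\end{proof}

\end{document}
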